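\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Stochastic reaction-diffusion systems with drift of one-sided growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{explosion, reaction-diffusion systems, space-time white noise, strong completeness}
\subjclass[2020]{35B44, 35K57, 37H05, 60H15}

\begin{abstract}
We study systems of stochastic heat equations whose drift satisfies a one-sided growth condition. For additive, spatially homogeneous noise, we show that this condition alone rules out explosion if and only if the noise is trace class, and we give an exact integral test for what is needed otherwise. For space-time white noise on the circle, the thresholds are explicit. A drift of cubic growth generates a global semiflow, while any larger growth exponent allows explosion. Every polynomial drift of degree at most five gives global solutions, while a rotation of degree six explodes almost surely.
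\end{abstract}

\maketitle

\section*{Introduction}

The basic criterion for non-explosion of a stochastic differential equation with locally Lipschitz drift $b\colon\R^m\to\R^m$ and bounded diffusion coefficient is the \emph{one-sided growth condition}
\begin{align}\label{eq:onesided}
 \langle b(\xi),\xi\rangle\le C(1+|\xi|^2)\quad\text{for all }\xi\in\R^m,
\end{align}
cf.\ \cite{PR07}. It says nothing about the tangential part
\begin{align*}
 b^\perp(\xi):=b(\xi)-\frac{\langle b(\xi),\xi\rangle\,\xi}{|\xi|^2},
\end{align*}
which does not appear in It\^o's formula for the squared norm. When this formula cannot be used, $b^\perp$ matters. Cox, Hutzenthaler and Jentzen \cite{CHJ13} showed that \eqref{eq:onesided} does not give global solutions for every continuous additive forcing. Riedel and Scheutzow \cite{RS17} constructed the semiflow of a rough differential equation under \eqref{eq:onesided} and linear growth of $b^\perp$. For additive Brownian noise, Scheutzow and Schulze \cite{SS17} allowed quadratic growth, and Li and Ying \cite{LY25} any exponent below $5/2$. Chemnitz, Engel and Scheutzow \cite{CES26} proved that strong shear can destroy the semiflow. In these Brownian equations, the solution from any fixed initial point is always global.

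In this paper, we ask what \eqref{eq:onesided} is worth for the reaction-diffusion system
\begin{align}\label{eq:spde}
 du=\big(A\Delta u+b(u)\big)\,dt+\sigma(u)\,dW,\qquad u_t\colon\T^d\to\R^m,
\end{align}
where $\sigma$ is bounded and $W$ is a spatially homogeneous Wiener process. For trace class noise, It\^o's formula is available, and Agresti and Veraar \cite{AV24} developed a global theory of weakly dissipative systems on this basis. For rougher noise, and in particular for space-time white noise, the It\^o correction is infinite. Then even the non-explosion of a single solution is in question.

The usual remedy is to subtract the stochastic convolution, cf.\ \cite{DZ14}. This creates an error of size $|b^\perp|$ in the equation for the squared norm. Gronwall's lemma absorbs the error only if $b^\perp$ grows at most quadratically, or if $b$ is strongly dissipative as in \cite{Cer03, Sal22}. Systems with a triangular mass control structure were recently treated by Milesis and Salins \cite{MS26}. We refer to \cite{AGV26} for the local theory and for a discussion of the gap between trace class and rougher noise. In the other direction, the explosion results we know of rely on a drift which is explosive by itself, as in \cite{BG09}, or on a superlinear noise coefficient, as in \cite{Mue00}.

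We show that the infinite It\^o correction has a finite substitute, and that this substitute is exact. Let $(\mu_k)_{k\in\Z^d}$ be the spectrum of the noise and set
\begin{align}\label{eq:Theta}
 \Theta(\lambda):=\sum_{k\in\Z^d}\frac{\lambda\,\mu_k}{\lambda+4\pi^2|k|^2}.
\end{align}
This is the trace of the noise, cut off at the modes which relax at rate $\lambda$. As usual, we assume $\Theta(\lambda)\le C\lambda^{1-\alpha}$ for some $\alpha>0$. Let $L(R)$ bound the rate at which $b$ \emph{contracts} distances in the ball of radius $R$:
\begin{align}\label{eq:contract}
 \langle b(\xi)-b(\xi'),\xi-\xi'\rangle\ge-L(R)|\xi-\xi'|^2\quad\text{for }|\xi|,|\xi'|\le R.
\end{align}
This is the reverse of the familiar monotonicity condition. For $A=I$, our first main result (Theorem \ref{thm:test}) says that \eqref{eq:onesided} prevents explosion if
\begin{align}\label{eq:test_intro}
 \int_1^\infty\frac{R\,dR}{R^2+\Theta(L(R))}=\infty.
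\end{align}
Our second main result (Theorem \ref{thm:explosion}) is the converse. For \emph{every} such noise and \emph{every} nondecreasing $L$ for which the integral converges, there is a smooth drift with $\langle b(\xi),\xi\rangle\le0$ and contraction rate $O(L)$ for which additive noise causes explosion almost surely. In particular, \eqref{eq:onesided} alone is a criterion for non-explosion if and only if the noise is trace class.

For white noise, the picture is the following.

\begin{theorem}\label{thm:intro}
Let $d=1$, let $W$ be space-time white noise and let $\sigma=I$. Let $A$ be a matrix with positive definite symmetric part, and let $b$ be locally Lipschitz and satisfy \eqref{eq:onesided}.
\begin{itemize}
 \item[(i)] If $|b(\xi)|\le C(1+|\xi|^3)$, then \eqref{eq:spde} is strongly complete and generates a continuous semiflow. For every $\theta>3$, there is a smooth $b$ on $\R^2$ with $\langle b(\xi),\xi\rangle\le0$ and $|b(\xi)|\le C(1+|\xi|^\theta)$ such that, for $A=I$ and any initial condition, the solution explodes almost surely.
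 \item[(ii)] If $b$ is a polynomial of degree at most five, the solution from any initial condition is almost surely global.
 \item[(iii)] For any initial condition, the solution to the system of degree six
 \begin{align}\label{eq:sextic}
 \begin{split}
  du&=(\Delta u+u^4v^2)\,dt+dW^1,\\
  dv&=(\Delta v-u^5v)\,dt+dW^2,
 \end{split}
 \end{align}
 whose drift satisfies $\langle b(\xi),\xi\rangle=0$, explodes almost surely in finite time.
\end{itemize}
\end{theorem}

\begin{proof}
The first half of (i) is contained in Theorem \ref{thm:semiflow}. For white noise, $\Theta(\lambda)$ is comparable to $\sqrt\lambda$, so the second half follows from Theorem \ref{thm:explosion}(i) with $L(R)=R^{4\theta/3}$. Parts (ii) and (iii) follow from Theorem \ref{thm:quintic} and Theorem \ref{thm:explosion}(ii).
\end{proof}

A few comments are in order.
\begin{itemize}
 \item[(i)] Without noise, the supremum of $u^2+v^2$ in \eqref{eq:sextic} is nonincreasing. With trace class noise, the solutions are global by Theorem \ref{thm:test}. We are not aware of an earlier example in which additive Wiener noise makes the solution from a fixed initial condition explode under \eqref{eq:onesided}.
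 \item[(ii)] The heuristic reason is simple. If $u$ is frozen at a large value $r$, then $v$ is an Ornstein--Uhlenbeck field with variance $\Theta(r^5)/(2r^5)\approx r^{-5/2}/4$. Hence $u$ feels the superlinear drift $r^{3/2}/4$. The drift cools the high modes of $v$ and hands their energy to $u$.
 \item[(iii)] Part (i) covers, for instance, the complex Ginzburg--Landau equation with $A=1+i\beta$, $\beta\in\R$, and $b(u)=i|u|^2u$, which has no nonlinear damping.
 \item[(iv)] We do not know whether polynomial systems of degree four and five are always strongly complete.
\end{itemize}

Section \ref{sec:notation} fixes the setting, and Section \ref{sec:prelim} collects three elementary lemmas. In Section \ref{sec:global}, we prove the integral test and treat quintic drifts with a general diffusion matrix. The semiflow is constructed in Section \ref{sec:semiflow}. Section \ref{sec:explosion} contains the explosion results.

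\section{Notation, elements of the theory of stochastic heat equations}\label{sec:notation}

Let $\T^d=\R^d/\Z^d$ and $\omega_k=4\pi^2|k|^2$. We write $P_t=e^{t\Delta}$ for the heat semigroup, $p_t$ for its kernel and $\|\cdot\|_p$ for the norm of $L^p(\T^d)$. H\"older norms in space-time include the supremum norm and refer to the parabolic distance
\begin{align*}
 \dist((t,x),(t',x'))=|t-t'|^{1/2}+|x-x'|.
\end{align*}
Positive constants $C$ and $c$ may change from line to line.

Let $\Gamma\ne0$ be a finite, symmetric, nonnegative measure on $\T^d$ with Fourier coefficients $\mu_k\ge0$. Note that $\mu_0>0$. For $\varphi\colon\T^d\to\R^m$, set
\begin{align*}
 \|\varphi\|_\Gamma^2=\iint\langle\varphi(x),\varphi(x-y)\rangle\,\Gamma(dy)\,dx=\sum_k\mu_k|\hat\varphi_k|^2 .
\end{align*}
The noise is $W=\sum_jf_jB^j$. Here the $B^j$ are independent Brownian motions, and the $f_j$ are trigonometric functions with values in $\R^m$ such that $\sum_j\langle\varphi,f_j\rangle_{L^2}^2=\|\varphi\|_\Gamma^2$. Thus the components of $W$ are independent, each with spatial covariance $\Gamma$. The noise is \emph{trace class} if $\sum_k\mu_k<\infty$. \emph{White noise} is the case $d=1$, $\mu_k\equiv1$.

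The function $\Theta$ from \eqref{eq:Theta} increases to $\sum_k\mu_k$, and $\Theta(\lambda)/\lambda$ decreases. Throughout, we assume the following standard reinforcement of Dalang's condition \cite{Dal99}: for some $\alpha\in(0,1)$,
\begin{align}\label{eq:dalang}
 \Theta(\lambda)\le C\lambda^{1-\alpha}\quad\text{for all }\lambda\ge1.
\end{align}
For white noise, $\Theta(\lambda)=\frac12\sqrt\lambda\coth(\frac12\sqrt\lambda)$, and we take $\alpha=1/2$. Since $\|p_t\|_\Gamma^2=\sum_k\mu_ke^{-2t\omega_k}$, we have
\begin{align}\label{eq:kernel}
 \|p_t\|_\Gamma^2\le\Theta(1/t)\le Ct^{\alpha-1}\quad(t\le1),\qquad\int_0^\infty e^{-2\lambda t}\|p_t\|_\Gamma^2\,dt=\frac{\Theta(\lambda)}{2\lambda}.
\end{align}
The stochastic convolution $z_t=\int_0^tP_{t-r}\,dW_r$ satisfies
\begin{align*}
 \E|z_t(x)-z_{t'}(x')|^2\le C\dist((t,x),(t',x'))^{2\alpha}
\end{align*}
at distances at most $\sqrt d$, uniformly in time. By Kolmogorov's criterion, its H\"older norm of any order $\gamma<\alpha$ on a bounded time interval is integrable. Likewise, the spatial oscillation of $z_t$ has bounded expectation, uniformly in $t$.

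The coefficients $b\colon\R^m\to\R^m$ and $\sigma\colon\R^m\to\R^{m\times m}$ are always locally Lipschitz, and the Hilbert--Schmidt norm of $\sigma$ is bounded by a constant $\nu$. The matrix $A$ is the identity, except in Theorems \ref{thm:quintic} and \ref{thm:semiflow}. There the noise is white and
\begin{align}\label{eq:A}
 \langle A\xi,\xi\rangle\ge a|\xi|^2\quad\text{for some }a>0\text{ and all }\xi\in\R^m.
\end{align}
The kernel of $S_t=e^{tA\Delta}$ is the periodization of a rescaled Schwartz function. Hence $S_t$ is bounded on $L^\infty$, uniformly in $t$. For $t\le1$, we also have $\|\Delta S_tf\|_\infty\le Ct^{-1}\|f\|_\infty$ and $\|S_tf\|_\infty\le Ct^{-1/2}\|f\|_1$.

Initial conditions belong to $C(\T^d;\R^m)$, and solutions are mild solutions. Truncating the coefficients and using the Lipschitz theory \cite{Dal99, DZ14}, one obtains a unique continuous solution up to the explosion time $\zeta=\lim_{R\to\infty}\tau_R$, where
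\begin{align*}
 \tau_R=\inf\{t\ge0:\|u_t\|_\infty\ge R\}.
\end{align*}
The equation is \emph{complete} if $\zeta=\infty$ almost surely for every initial condition. If $\sigma=I$, the equation can be solved path by path. It is \emph{strongly complete} if, outside a single null set, the solutions are global for all initial times $s$ and all initial conditions $f$. These solutions form a \emph{semiflow} $\phi(s,t,f)$, $s\le t$.

\section{Preliminaries}\label{sec:prelim}

The first lemma explains how the contraction rate enters.

\begin{lemma}\label{lem:cov}
Assume \eqref{eq:contract} with $L(R)=\lambda$. If $f\in C(\T^d;\R^m)$ and $\|f\|_\infty\le R$, then pointwise
\begin{align*}
 \langle P_tf,P_tb(f)\rangle+\lambda|P_tf|^2\le P_t\big(\langle f,b(f)\rangle+\lambda|f|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be the values of $f$ at two independent points with density $p_t(x-\cdot)$. At the point $x$, the right hand side minus the left hand side equals
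\begin{align*}
 \tfrac12\E\big[\langle b(\xi)-b(\xi'),\xi-\xi'\rangle+\lambda|\xi-\xi'|^2\big]\ge0.
\end{align*}
\end{proof}

Next, we recall the factorization method of \cite{DKZ87}. We need a constant which does not depend on the damping.

\begin{lemma}\label{lem:fact}
Let $g_j$ be predictable processes with values in $C(\T^n)$ such that
\begin{align*}
 \sum_j|P_\tau g_j(r)(x)|^2\le K^2\tau^{\alpha-1}\quad\text{for all }\tau\in(0,1],\ r\ge0,\ x\in\T^n.
\end{align*}
For $\kappa\ge0$, the field $Y_t=\sum_j\int_0^te^{-\kappa(t-r)}P_{t-r}g_j(r)\,dB^j_r$ has a continuous version, and
\begin{align*}
 \E\sup_{t\le1}\|Y_t\|_\infty\le C(\alpha,n)K.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varepsilon=\alpha/4$, and define $Z$ like $Y$ with the additional factor $(t-r)^{-\varepsilon}$. By the stochastic Fubini theorem,
\begin{align*}
 Y_t=\frac{\sin\pi\varepsilon}{\pi}\int_0^t(t-s)^{\varepsilon-1}e^{-\kappa(t-s)}P_{t-s}Z_s\,ds.
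\end{align*}
Burkholder's inequality gives $\E|Z_s(x)|^p\le C_pK^p$. Now use $\|P_tf\|_\infty\le Ct^{-n/(2p)}\|f\|_p$ and H\"older's inequality with $p$ large.
\end{proof}

Finally, we record two facts about the deterministic heat equation. All functions in the next lemma are continuous, and equations hold in the mild sense.

\begin{lemma}\label{lem:heat}
\begin{itemize}
 \item[(i)] Let $|w|\le2S$ and $|(\partial_t-\Delta)w|\le S/\tau$ on $[t_1-\tau,t_2]\times\T^d$. Then $w$ is Lipschitz on $[t_1,t_2]\times\T^d$ for the parabolic distance, with constant $CS\tau^{-1/2}$.
 \item[(ii)] Let $(\partial_t-\Delta)y=q-\beta y$ and $|y|\le M$ on $[t-\tau,t]\times\T^d$. Assume that $\beta\ge\beta_0\ge0$ and $|q|\le q_0$ on the cylinder $[t-\tau,t]\times B(x,n\sqrt\tau)$. Then
 \begin{align*}
  |y(t,x)|\le e^{-\beta_0\tau}\|y_{t-\tau}\|_\infty+q_0\min(\tau,\beta_0^{-1})+2dMe^{-n^2/(4d)}.
 \end{align*}
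\end{itemize}
\end{lemma}

\begin{proof}
(i) Duhamel's formula on $[t-\tau,t]$ and the bound $\|\nabla P_rf\|_\infty\le Cr^{-1/2}\|f\|_\infty$ give $\|\nabla w_t\|_\infty\le CS\tau^{-1/2}$. Consequently, $\|w_{t+h}-w_t\|_\infty\le CS(h/\tau)^{1/2}$ for $h\le\tau$. For $h>\tau$, this bound is trivial.

(ii) Use the Feynman--Kac formula, stopped when the Brownian motion leaves the ball. This happens before time $\tau$ with probability at most $2de^{-n^2/(4d)}$.
\end{proof}

\section{Global solutions for a drift with one-sided growth}\label{sec:global}

We begin with an a priori estimate. It has the form one would get from It\^o's formula in finite dimensions, with $\Theta(\lambda)$ in place of the trace. The proof applies the mild It\^o formula of \cite{DJR19} with an exponential weight chosen to match Lemma \ref{lem:cov}.

\begin{lemma}\label{lem:apriori}
Let $A=I$, $R\ge1$, $\lambda\ge1$, $h\ge0$ and $\kappa\in[0,\lambda]$. Assume \eqref{eq:contract} with $L(R)=\lambda$, and $\langle b(\xi),\xi\rangle\le h-\kappa|\xi|^2$ for $|\xi|\le R$. Let $u$ solve \eqref{eq:spde} with a possibly random initial condition such that $\|u_0\|_\infty\le R$. Then, almost surely, for all $t\le1\wedge\tau_R$,
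\begin{align}\label{eq:apriori}
 \|u_t\|_\infty^2\le e^{-2\kappa t}\|u_0\|_\infty^2+\big(2h+\nu^2\Theta(\lambda)\big)\int_0^te^{-2\kappa r}\,dr+RY.
\end{align}
Here $Y\ge0$ is a random variable whose expectation is bounded in terms of $\nu$ and the noise only.
\end{lemma}

\begin{proof}
Fix $t$ and $x$. The process $X_s=P_{t-s}u_s(x)$, $s\le t\wedge\tau_R$, is a continuous semimartingale with
\begin{align*}
 dX_s=P_{t-s}b(u_s)(x)\,ds+\sum_jP_{t-s}\big(\sigma(u_s)f_j\big)(x)\,dB^j_s .
\end{align*}
Since $\Gamma\ge0$, the trace of its quadratic variation grows at rate at most $\nu^2\|p_{t-s}\|_\Gamma^2$. By Lemma \ref{lem:cov},
\begin{align*}
 \lambda|X_s|^2+\langle X_s,P_{t-s}b(u_s)(x)\rangle\le h+(\lambda-\kappa)P_{t-s}|u_s|^2(x).
\end{align*}
We apply It\^o's formula to $e^{-2\lambda(t-s)}|X_s|^2$ and use \eqref{eq:kernel}. On $\{t\le\tau_R\}$, this gives
\begin{align}\label{eq:renewal}
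 |u_t|^2\le F_t+2N_t+2(\lambda-\kappa)\int_0^te^{-2\lambda(t-s)}P_{t-s}|u_s|^2\,ds,
\end{align}
where
\begin{align*}
 F_t&=e^{-2\lambda t}\|u_0\|_\infty^2+2h\int_0^te^{-2\lambda r}\,dr+\frac{\nu^2\Theta(\lambda)}{2\lambda},\\
 N_t&=\sum_j\int_0^t\one_{r<\tau_R}\,e^{-2\lambda(t-r)}\big\langle P_{t-r}u_r,P_{t-r}(\sigma(u_r)f_j)\big\rangle\,dB^j_r .
\end{align*}

The field $N$ is the restriction to the diagonal of a stochastic convolution on $\T^{2d}$, with damping $2\lambda$ and integrands
\begin{align*}
 g_j(r)(y',y)=\one_{r<\tau_R}\langle u_r(y'),\sigma(u_r(y))f_j(y)\rangle.
\end{align*}
We have $\sum_j|P_\tau g_j(r)(x',x)|^2=\|\varphi\|_\Gamma^2$ for a function $\varphi$ with $|\varphi|\le\nu R\,p_\tau(x-\cdot)$. By \eqref{eq:kernel} and Lemma \ref{lem:fact}, $N$ is continuous and $\E\sup_{t\le1}\|N_t\|_\infty\le C\nu R$. In particular, almost surely, \eqref{eq:renewal} holds for all $t\le1\wedge\tau_R$ and all $x$ simultaneously.

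The integral operator in \eqref{eq:renewal} preserves positivity. Iterating the inequality, we obtain
\begin{align*}
 |u_t|^2\le F_t+2N_t+2(\lambda-\kappa)\int_0^te^{-2\kappa(t-s)}P_{t-s}(F_s+2N_s)\,ds.
\end{align*}
The terms containing $F$ are computed explicitly. They add up to at most $\nu^2\Theta(1)/2$ plus the first two terms on the right hand side of \eqref{eq:apriori}.

It remains to bound the last term containing $N$, uniformly in $\lambda$. By the stochastic Fubini theorem,
\begin{align*}
 \int_0^te^{-2\kappa(t-s)}P_{t-s}N_s\,ds=\int_0^te^{-2\lambda\rho}N^\rho_{t-\rho}\,d\rho.
\end{align*}
Here $N^\rho$ is the stochastic convolution on $\T^d$ with damping $2\kappa$ and integrands
\begin{align*}
 g^\rho_j(r)=\one_{r<\tau_R}\langle P_\rho u_r,P_\rho(\sigma(u_r)f_j)\rangle.
\end{align*}
This time, $\sum_j|P_\tau g_j^\rho(r)(x)|^2=\|\varphi\|_\Gamma^2$ with
\begin{align*}
 \varphi(y)=\one_{r<\tau_R}\,\sigma(u_r(y))^{T}\int p_\tau(x-x')\,p_\rho(x'-y)\,P_\rho u_r(x')\,dx',\qquad|\varphi(y)|\le\nu R\,p_{\tau+\rho}(x-y).
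\end{align*}
Since $\|p_{\tau+\rho}\|_\Gamma\le\|p_\tau\|_\Gamma$, Lemma \ref{lem:fact} gives $\E\sup_{t\le1}\|N^\rho_t\|_\infty\le C\nu R$ for every $\rho$. The claim follows because $2(\lambda-\kappa)\int_0^\infty e^{-2\lambda\rho}\,d\rho\le1$.
\end{proof}

We can now prove the integral test.

\begin{theorem}\label{thm:test}
Let $A=I$, and let $h,L\colon[1,\infty)\to[1,\infty)$ be nondecreasing. Assume that, for every $R\ge1$, \eqref{eq:contract} holds and $\langle b(\xi),\xi\rangle\le h(R)$ for $|\xi|\le R$. Then \eqref{eq:spde} is complete in each of the following cases:
\begin{enumerate}
 \item[(i)] $\displaystyle\int_1^\infty\frac{R\,dR}{h(R)+\Theta(L(R))}=\infty$.
 \item[(ii)] $\langle b(\xi),\xi\rangle\le C-c|\xi|^{q+1}$ for some $q>1$, and $\Theta(L(R))=o(R^{q+1})$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
 \item[(i)] Every locally Lipschitz $b$ satisfies \eqref{eq:contract} for some $L$. For trace class noise, $\Theta$ is bounded, and we recover Khasminskii's test.
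 \item[(ii)] The theorem imposes no bound on the expansion rate of $b$.
 \item[(iii)] Under \eqref{eq:onesided}, case (i) covers polynomials of degree at most $1+2/(1-\alpha)$ in every dimension. Case (ii) covers degrees below $1+(q+1)/(1-\alpha)$. For white noise, cubic damping therefore controls tangential terms of degree eight.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $R=2^n>2\|u_0\|_\infty$. On the event $\{\tau_{R/2}<\infty\}$, we apply Lemma \ref{lem:apriori} to the equation restarted at time $\tau_{R/2}$. By Markov's inequality and the Borel--Cantelli lemma, the corresponding random variables satisfy $Y\le R/4$ for all large $n$. Set $t_n=\tau_R-\tau_{R/2}$.

In case (i), take $\kappa=0$ and $\lambda=L(R)$, and let $H=h+\Theta\circ L$. If $n$ is large and $t_n\le1$, then \eqref{eq:apriori} gives $R^2\le R^2/2+CH(R)t_n$. Hence $t_n\ge\min(1,c4^n/H(2^n))$. Since $H$ is nondecreasing, the assumption gives $\sum_nt_n=\infty$.

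In case (ii), take $\kappa=c(R/2)^{q-1}$ and $\lambda=L(R)\vee\kappa$, and use the constant $C+\kappa R^2/4$ as $h$. Then $\Theta(\lambda)/\kappa=o(R^2)$, so the right hand side of \eqref{eq:apriori} is at most $R^2/2+o(R^2)$. Hence $t_n>1$ for all large $n$.
\end{proof}

Lemma \ref{lem:apriori} uses the positivity of the heat kernel and needs equal diffusion coefficients. For white noise, we can remove this restriction without any loss in the exponent. Quintic growth is then critical in two ways, since it is also the critical growth for the deterministic $L^2$ estimate.

\begin{theorem}\label{thm:quintic}
Let $W$ be white noise, and assume \eqref{eq:A} and \eqref{eq:onesided}. Assume also that
\begin{align*}
 |b(\xi)-b(\xi')|\le CR^4|\xi-\xi'|\quad\text{for all }R\ge1\text{ and }|\xi|,|\xi'|\le R.
\end{align*}
Then \eqref{eq:spde} is complete.
\end{theorem}

\begin{remark}
We estimate the energy below a frequency which moves with the solution. A solution-dependent frequency cut-off was used for the Navier--Stokes equations by Hairer and Rosati \cite{HR24}. Writing the energy flux in terms of increments is classical in turbulence, cf.\ \cite{CET94}.
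\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
The process
\begin{align*}
 z_t=S_tu_0+\int_0^t\one_{r<\zeta}\,S_{t-r}\sigma(u_r)\,dW_r
\end{align*}
is continuous on $[0,\infty)$, by the argument of Lemma \ref{lem:fact}. Fix $Z>1+\|u_0\|_\infty$, and let $\tau=Z\wedge\inf\{t:\|z_t\|_\infty\ge Z\}$. It suffices to show that $u$ is almost surely bounded on $[0,\tau\wedge\zeta)$. We work on this interval and allow constants to depend on $Z$.

\emph{Step 1: a smooth envelope.} Let
\begin{align*}
 w_t=u_t-z_t=\int_0^tS_{t-r}b(u_r)\,dr,\qquad n(t)=Z+\sup_{r\ge0}\|S_rw_t\|_\infty.
\end{align*}
Then $\|u_t\|_\infty\le n(t)\le Z+C\|w_t\|_\infty$. The semigroup is a contraction for the norm used in $n$. Hence the upper right derivative of $n$ is smaller than $C_1n^5$ for some constant $C_1$.

Let $\chi$ be a Lipschitz function with values in $[-1,1]$, equal to $-1$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Define an adapted process $y$ by
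\begin{align*}
 \dot y=C_1y^5\chi(n/y),\qquad y(0)=2Z.
\end{align*}
By comparison, $n(t)\le y(t)\le4\max_{r\le t}n(r)$. Let $\mathcal A=\{t:n(t)\ge y(t)/4\}$. Then
\begin{align}\label{eq:envelope}
 |(y^{-4})^{\cdot}|\le4C_1,\qquad(y^{-2})^{\cdot}\ge2C_1y^2(1-2\cdot\one_{\mathcal A}),\qquad(\log y)^{\cdot}\le C_1y^4\one_{\mathcal A}.
\end{align}

Let $\lambda=Ky^4$, where $K$ is a large constant, and let $Q=\lambda(\lambda-\Delta)^{-1}$. This operator is the convolution with a symmetric probability density $\rho$. Put $h=K^{-1/2}y(t)^{-4}$. By \eqref{eq:envelope}, $y\le2y(t)$ on $[(t-h)^+,t]$ if $K$ is large. Hence, for $t\ge h$,
\begin{align*}
 \|w_t-S_hw_{t-h}\|_\infty\le Chy(t)^5,\qquad\|(1-Q)S_hw_{t-h}\|_\infty\le\frac{Cy(t)}{\lambda h},
\end{align*}
where we used $1-Q=-\lambda^{-1}Q\Delta$. For $t<h$, we have $\|w_t\|_\infty\le Chy(t)^5$. In both cases, $\|(1-Q)w_t\|_\infty\le CK^{-1/2}y(t)$, with $C$ independent of $K$. For large $K$, we conclude that
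\begin{align}\label{eq:active}
 y\le C(1+\|Qu\|_\infty)\quad\text{on }\mathcal A.
\end{align}

\emph{Step 2: the energy inequality.} Let $q_k=\lambda/(\lambda+\omega_k)$. With scalar products in $L^2$, set
\begin{align*}
 V=\langle u,Qu\rangle=\sum_kq_k|\hat u_k|^2,\qquad D=\lambda\langle u,(1-Q)u\rangle=\sum_kq_k\omega_k|\hat u_k|^2 .
\end{align*}
Then $\|u\|_2^2=V+D/\lambda$. Moreover, $\|Qu\|_2^2\le V$ and $\|\partial_xQu\|_2^2\le D$, so that $\|Qu\|_\infty^2\le V+2\sqrt{VD}$. Writing $\delta f=f(x)-f(x')$, we have
\begin{align*}
 |\langle(1-Q)u,b(u)\rangle|=\Big|\frac12\iint\rho(x-x')\langle\delta u,\delta b(u)\rangle\Big|\le Cy^4\,\frac12\iint\rho(x-x')|\delta u|^2=\frac CKD.
\end{align*}
Together with \eqref{eq:onesided}, this gives $\langle Qu,b(u)\rangle\le C(1+V)+CD/K$.

We now apply It\^o's formula to each term of $V$ and sum over $k$. All series converge as long as $u$ is bounded. The linear part contributes at most $-2aD$, and the It\^o correction is at most $\nu^2\Theta(\lambda)$. Since $0\le\partial_\lambda q_k\le q_k\omega_k/\lambda^2$, the motion of $\lambda$ contributes at most $|\dot\lambda|\lambda^{-2}D\le4C_1D/K$. We fix $K$ large and obtain
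\begin{align*}
 dV\le\big(-aD+C(1+V)+Cy^2\big)\,dt+dM,
\end{align*}
where $M$ is a continuous local martingale with $d\langle M\rangle\le CV\,dt$.

\emph{Step 3: conclusion.} By \eqref{eq:envelope} and \eqref{eq:active},
\begin{align*}
 \int_0^ty^2\,dr\le C+2\int_0^t\one_{\mathcal A}\,y^2\,dr\le C+C\int_0^t\big(V+\sqrt{VD}\big)\,dr.
\end{align*}
Young's inequality gives
\begin{align*}
 V_t+\frac a2\int_0^tD\,dr\le C+C\int_0^tV\,dr+M_t.
\end{align*}
We stop at $\tau\wedge\tau_R$, use the inequalities of Gronwall and Burkholder, and let $R\to\infty$. It follows that $\sup V$ and $\int D$ are almost surely finite on $[0,\tau\wedge\zeta)$. By \eqref{eq:envelope} and \eqref{eq:active} again, $(\log y)^{\cdot}\le C(1+V^2+VD)$. Hence $y$ is bounded, and so is $u$.
\end{proof}

\section{Semiflows for cubic tangential growth}\label{sec:semiflow}

In this section, $W$ is white noise and $\sigma=I$. The estimates above hold for one initial condition at a time. To treat all of them at once, we subtract a damped stochastic convolution, as is customary in the theory of random attractors \cite{CF94}. The gain comes from using a damping of order one in space. For $N\in\{4,4^2,\dots\}$, let $z^N$ solve
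\begin{align*}
 dz^N=\big(A\Delta-N(1-\Delta)^{1/2}\big)z^N\,dt+dW,\qquad z_0^N=0.
\end{align*}

\begin{lemma}\label{lem:zN}
For every $T$, there is an almost surely finite $K$ such that, for all $N$ and all $t\le T$,
\begin{align*}
 \|z_t^N\|_\infty\le K,\qquad\|z^N_t\|_2^2\le K\frac{\log N}{N}.
\end{align*}
\end{lemma}

\begin{proof}
The $k$-th mode relaxes at rate at least $\gamma_k=a\omega_k+N(1+\omega_k)^{1/2}$. Its covariance is at most $1/(2\gamma_k)$, and its increments over a time $h$ have variance at most $C\min(h,1/\gamma_k)$. Since $\sum_k\gamma_k^{-1}\le CN^{-1}\log N$, space-time points $p,p'$ satisfy
\begin{align*}
 \E|z^N(p)-z^N(p')|^2\le C\min\big(N^{-1}\log N,\dist(p,p')\big)\le CN^{-1/4}\dist(p,p')^{1/2}.
\end{align*}
By Kolmogorov's criterion, the H\"older norm of order $1/8$ of $z^N$ has expectation at most $CN^{-1/8}$. These norms are therefore almost surely bounded in $N$, which proves the first claim.

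As an operator on $L^2$, the covariance of $z_t^N$ has norm at most $1/(2N)$. Gaussian concentration gives
\begin{align*}
 \PP\big(\|z^N_t\|_2^2>CN^{-1}\log N\big)\le N^{-9}
\end{align*}
for a suitable $C$. The Borel--Cantelli lemma yields the second claim on the time grids of mesh $N^{-8}$. The H\"older bound extends it to all times.
\end{proof}

The next theorem is the counterpart for \eqref{eq:spde} of the semiflow theorem in \cite{RS17}.

\begin{theorem}\label{thm:semiflow}
Let $W$ be white noise and $\sigma=I$. Assume \eqref{eq:A}, \eqref{eq:onesided} and one of the following conditions:
\begin{itemize}
 \item[(a)] $A=I$ and $|b^\perp(\xi)|\le C(1+|\xi|^3)$;
 \item[(b)] $|b(\xi)|\le C(1+|\xi|^3)$.
\end{itemize}
Then \eqref{eq:spde} is strongly complete. The semiflow $\phi$ is jointly continuous, and it is Lipschitz on bounded sets of initial conditions. For every $T$, there is an almost surely finite $C_T$ such that
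\begin{align}\label{eq:L2bound}
 \|\phi(s,t,f)\|_2\le(2+\|f\|_2)^{C_T}\quad\text{for all }s\le t\le T\text{ and all }f.
\end{align}
\end{theorem}

\begin{proof}
Fix a noise path for which Lemma \ref{lem:zN} holds and $z_t=\int_0^tS_{t-r}\,dW_r$ is continuous. Enlarge $K$ so that it also bounds $z$ on $[0,T]$. Constants may depend on $K$ and $T$.

In both cases, for $\xi\in\R^m$ and $|\eta|\le K$,
\begin{align}\label{eq:shift}
 \langle b(\xi),\xi-\eta\rangle\le C(1+|\xi|^2)+C|\xi|^3|\eta|.
\end{align}
This is clear for $|\xi|\le K+1$. Otherwise, the left hand side equals
\begin{align*}
 \langle b(\xi),\xi\rangle\Big(1-\frac{\langle\xi,\eta\rangle}{|\xi|^2}\Big)-\langle b^\perp(\xi),\eta\rangle,
\end{align*}
and the bracket lies in $[0,2]$.

Let $u$ be a local solution with $u_s=f$, and set $w=u-z^N$. Then
\begin{align*}
 \partial_tw=A\Delta w+b(u)+N(1-\Delta)^{1/2}z^N .
\end{align*}
The forcing is locally bounded in $H^{-1}$, so the energy identity holds for $w$. We use \eqref{eq:shift}, the inequality $\|w\|_6^3\le C\|w\|_2^2\|w\|_{H^1}$ and Young's inequality to get
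\begin{align*}
 \frac d{dt}\|w\|_2^2&\le-2a\|\partial_xw\|_2^2+C(1+\|w\|_2^2)+C\big(\|w\|_2^2+N\big)\|w\|_{H^1}\|z^N\|_2\\
 &\le C(1+\|w\|_2^2)+C\big(\|w\|_2^4+N^2\big)\frac{\log N}N .
\end{align*}
Let $N=4^n$ with $2^n\ge4K$. While $\|u\|_2\le2^{n+1}$, the last expression is at most $CnN$. If $\|u\|_2$ passes from $2^n$ to $2^{n+1}$, then $\|w\|_2^2$ increases by at least $N$. This passage therefore takes time at least $c/n$. Summing over $n$ proves \eqref{eq:L2bound} on the interval of existence.

Now let $w=u-z$. In case (a), the function $\psi=(1+|w|^2)^{1/2}$ satisfies
\begin{align*}
 (\partial_t-\Delta)\psi\le\langle b(u),w\rangle/\psi\le C(1+|u|^2),
\end{align*}
by convexity and \eqref{eq:shift}. Hence
\begin{align*}
 \|\psi_t\|_\infty\le\|\psi_s\|_\infty+C\int_s^t(t-r)^{-1/2}(1+\|u_r\|_2^2)\,dr.
\end{align*}
In case (b), the mild formulation gives
\begin{align*}
 \|w_t\|_\infty\le C\|w_s\|_\infty+C\int_s^t(t-r)^{-1/2}\big(1+\|u_r\|_2^2\|u_r\|_\infty\big)\,dr,
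\end{align*}
and we apply the singular Gronwall lemma. In both cases, $\|u_t\|_\infty$ is bounded in terms of $\|f\|_\infty$, uniformly in $s\le t\le T$. Thus all solutions are global. On bounded sets of initial conditions, we may replace $b$ by a globally Lipschitz function. The continuity statements then follow from Gronwall's lemma.
\end{proof}

\section{Explosion}\label{sec:explosion}

In this section, $m=2$ and $A=\sigma=I$. We write $(u,v)$ for the solution and $(z^1,z^2)$ for the stochastic convolution. We fix
\begin{align*}
 \kappa=\alpha/10,\qquad\gamma=0.98\,\alpha,
\end{align*}
and $\Lambda\ge1$ always denotes a power of two.

The first lemma says that a drift of moderate size cannot keep $v$ close to zero. For $t\in[1,5]$, set
\begin{align*}
 v^\Lambda_t=z^2_t+P_{1/\Lambda}(v-z^2)_{t-1/\Lambda},\qquad\theta_\Lambda=\frac1{100}\Big(\frac{\Theta(\Lambda)}\Lambda\Big)^{1/2},
\end{align*}
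with the convention $v=0$ after explosion. Thus $v^\Lambda_t$ is the value $v_t$ would have if the drift were switched off at time $t-1/\Lambda$.

Let $n_\Lambda$ be the power of two in $(\Lambda^\kappa/2,\Lambda^\kappa]$. A dyadic interval $J\subset[1,5]$ of length $n_\Lambda/\Lambda$ is \emph{bad for $x$} if $|v^\Lambda_t(x)|\le\theta_\Lambda$ on more than half of $J$. Let $X_\Lambda\subset\T^d$ be the set of points for which some such interval is bad.

\begin{lemma}\label{lem:anti}
The expectation of $\sum_\Lambda\Lambda^{2d}|X_\Lambda|$ is bounded by a constant which depends neither on the drift nor on the (possibly random) initial condition.
\end{lemma}

\begin{proof}
Given the past up to time $t-1/\Lambda$, the variable $v_t^\Lambda(x)$ is Gaussian with variance
\begin{align*}
 \sum_k\mu_k\int_0^{1/\Lambda}e^{-2r\omega_k}\,dr\ge\sum_k\frac{\mu_k}{\Lambda+2\omega_k}\ge\frac{\Theta(\Lambda)}{2\Lambda}.
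\end{align*}
Hence $|v_t^\Lambda(x)|\le\theta_\Lambda$ has conditional probability at most $1/50$. Let $H_t$ be the number of $j\in\{0,\dots,n_\Lambda-1\}$ for which this event occurs at time $t+j/\Lambda$. Successive conditioning gives $\E e^{H_t}\le e^{n_\Lambda/4}$.

If $J$ is bad, the average of $H_t$ over the first $1/\Lambda$ units of time in $J$ exceeds $n_\Lambda/2$. By the inequalities of Jensen and Markov, this has probability at most $e^{-n_\Lambda/4}$. Therefore $\E|X_\Lambda|\le4\Lambda e^{-n_\Lambda/4}$, and the claim follows.
\end{proof}

The second lemma is deterministic. It is a local version of Kaplan's eigenfunction argument \cite{Kap63}, for a source which is bounded below only on time average.

\begin{lemma}\label{lem:growth}
There is $c_*=c_*(d)\in(0,1)$ with the following property. Let
\begin{align*}
 1\le g\le G,\qquad0<\delta\le c_*(g/G)^{d/2},\qquad T=2g^{-1}\log(3/\delta),
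\end{align*}
and let $I=[t_0-T,t_0+T]$. Let $w,s\ge0$ be continuous on $I\times\T^d$, with $(\partial_t-\Delta)w=s$ and $w(t_0,x_0)=S>0$. Assume that
\begin{itemize}
 \item[(a)] $s\le GS$ wherever $w\ge S/2$;
 \item[(b)] there is a set $X$ with $|X|\le\delta G^{-d/2}$ such that, for all $x\notin X$ and $[t_1,t_2]\subset I$,
 \begin{align*}
  \int_{t_1}^{t_2}s(t,x)\,dt\ge g\int_{t_1}^{t_2}\big(w(t,x)-\delta S\big)\,dt-\delta S.
 \end{align*}
\end{itemize}
Then $w>2S$ somewhere in $I\times\T^d$.
\end{lemma}

\begin{proof}
Suppose that $w\le2S$. Let $\tau=1/(4G)$ and $t_1=t_0-\tau$. By (a) and the maximum principle,
\begin{align*}
 w_t\le S/2+GS(t-t_1)+P_{t-t_1}w_{t_1}\quad\text{for }t\ge t_1.
\end{align*}
Hence $P_\tau w_{t_1}(x_0)\ge S/4$. Consider the probability density
\begin{align*}
 \varrho=\int_0^\infty\frac g2\,e^{-gr/2}\,p_{\tau+r}(x_0-\cdot)\,dr .
\end{align*}
It satisfies $\Delta\varrho\ge-\frac g2\varrho$ and $\varrho\le CG^{d/2}$. Since $p_{\tau+r}\ge(\tau/(\tau+r))^{d/2}p_\tau$, it also satisfies $\varrho\ge c(g/G)^{d/2}p_\tau(x_0-\cdot)$.

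Let $M(t)=\int\varrho\,w_t$. Then $M(t_1)\ge c(g/G)^{d/2}S$ and $\dot M\ge-\frac g2M+\int\varrho\,s$. By (b) and the bound $\int_X\varrho\le C\delta$,
\begin{align*}
 M(t)\ge M(t_1)-\delta S+\frac g2\int_{t_1}^t\big(M(r)-C_1\delta S\big)\,dr
\end{align*}
with $C_1=C_1(d)$. If $c_*$ is small, then $M(t_1)\ge(C_1+2)\delta S$. Iterating the inequality gives $M(t)-C_1\delta S\ge\delta Se^{g(t-t_1)/2}$. Thus $M(t_0+T)\ge3S$, a contradiction.
\end{proof}

We come to our second main result.

\begin{theorem}\label{thm:explosion}
\begin{enumerate}
 \item[(i)] Let the noise satisfy \eqref{eq:dalang}, and let $L\colon[1,\infty)\to[1,\infty)$ be nondecreasing with
 \begin{align}\label{eq:converge}
  \int_1^\infty\frac{R\,dR}{\Theta(L(R))}<\infty.
 \end{align}
 Then there is a smooth $b\colon\R^2\to\R^2$ such that, for $R\ge1$ and $|\xi|\le R$,
 \begin{align}\label{eq:bbounds}
  \langle b(\xi),\xi\rangle\le0,\qquad|Db(\xi)|\le CL(R),\qquad|b(\xi)|\le C\big(L(R)\Theta(L(R))\big)^{1/2}+CR^3,
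 \end{align}
 and such that $\zeta<\infty$ almost surely for every initial condition.
 \item[(ii)] For white noise and $b(u,v)=(u^4v^2,-u^5v)$, we have $\zeta<\infty$ almost surely for every initial condition.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
 \item[(i)] For nondecreasing $L$, condition \eqref{eq:converge} is equivalent to the failure of \eqref{eq:test_intro}. Both say that the sequence $4^n/\Theta(L(2^n))$ is summable. Neither changes if $L$ is multiplied by a constant. Hence the test \eqref{eq:test_intro} is exact.
 \item[(ii)] If the noise is not trace class, then $\Theta$ is unbounded and some $L$ satisfies \eqref{eq:converge}. This proves the dichotomy stated in the introduction.
 \item[(iii)] We argue by contradiction and repeatedly double the supremum. Doubling arguments of this kind are well known for superlinear heat equations, cf.\ \cite{PQS07}.
\end{itemize}
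\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:explosion}]
\emph{Step 1: the drift in case (i).} For $j\ge1$, let $a_j=4^j/\Theta(L(2^j))$. By \eqref{eq:converge}, $\sum_ja_j<\infty$. In particular, $R^2\le CL(R)$. Let $\varepsilon=\alpha/(2d)$ and define
\begin{align*}
 \frac1{\ell(r)}=10^8\sum_{j\ge1}\frac{a_j}{\cosh(\varepsilon\log(r/2^j))}.
\end{align*}
The function $\ell$ is smooth and tends to infinity. Moreover,
\begin{align}\label{eq:ell}
 |r\ell'(r)|\le\varepsilon\ell(r),\qquad\sum_{i\ge1}\frac1{\ell(2^i)}<\infty,\qquad r^2\ell(r)\le10^{-6}\,\Theta(L(r/2))\quad(r\ge4).
\end{align}
For the last inequality, keep only the term with $2^{j+1}\le r<2^{j+2}$.

Next, choose a smooth function $\lambda$ on $[4,\infty)$ such that $\lambda^{-\kappa}$ passes monotonically from $L(n-1)^{-\kappa}$ to $L(n)^{-\kappa}$ on each interval $[n,n+1]$. Since these values lie in $(0,1]$, we can arrange that
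\begin{align}\label{eq:lambda}
 L(r/2)\le\lambda(r)\le L(r),\qquad|(\lambda^{-\kappa})'|\le2.
\end{align}
Set $\eta(r)=(r^2\ell(r)/\lambda(r))^{1/2}$. Then
\begin{align}\label{eq:eta}
 \eta\le10^{-3}\big(\Theta(\lambda)/\lambda\big)^{1/2}\le C\lambda^{-\alpha/2},\qquad|\lambda'|/\lambda+|\eta'|/\eta\le C\lambda^\kappa.
\end{align}
Let $\chi$ be a smooth function with values in $[0,1]$ which vanishes for $u\le4$ and equals one for $u\ge5$. We define $b=(b_1,b_2)$ by
\begin{align*}
 b_1(u,v)=\chi(u)\,u\,\ell(u)\tanh^2\frac v{\eta(u)},\qquad b_2(u,v)=-\chi(u)\lambda(u)\eta(u)\tanh\frac v{\eta(u)}-v^3.
\end{align*}
Since $u^2\ell=\lambda\eta^2$ and $\tanh^2y\le y\tanh y$, we have $ub_1+vb_2\le0$. By \eqref{eq:eta}, the derivatives of the terms containing $\chi$ are bounded by $C\lambda(1+\eta\lambda^\kappa)\le C\lambda$. These terms themselves are bounded by $C\lambda\eta\le C(\lambda\Theta(\lambda))^{1/2}$. This proves \eqref{eq:bbounds}.

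\emph{Step 2: reduction to a pathwise claim.} From now on, we treat both cases together. In both, $b_1\ge0$. Let $K_0$ be one plus the $\gamma$-H\"older norm of $(z^1,z^2)$ on $[0,5]\times\T^d$ plus the sum in Lemma \ref{lem:anti}. We will prove the following.

\smallskip
\noindent\textbf{Claim.} \emph{There is a deterministic nondecreasing function $R$ such that $\zeta\le5$ whenever $K_0\le K$ and $\min u_0\ge R(K)$.}
\smallskip

The claim implies the theorem. Indeed, let $K_n$ be defined like $K_0$ for the equation restarted at time $5n$. Then $\sup_n\E K_n<\infty$. Since $b_1\ge0$, we have $u_t\ge z^1_t-\|u_0\|_\infty$. The spatial mean of $z^1_t$ is $\sqrt{\mu_0}\,B_t$ for a Brownian motion $B$. On $\{\zeta=\infty\}$, the claim therefore gives, for all $n$,
\begin{align*}
 \sqrt{\mu_0}\,B_{5n}\le\Xi_n:=\|u_0\|_\infty+\operatorname{osc}z^1_{5n}+R(K_n).
\end{align*}
The sequence $(\Xi_n)$ is tight. Hence there is a deterministic subsequence along which, almost surely, $\Xi_n\le\sqrt n$ eventually. Along the same subsequence, $\limsup B_{5n}/\sqrt n=\infty$ almost surely, by Fatou's lemma and the zero-one law. Thus $\PP(\zeta=\infty)=0$.

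To prove the claim, suppose that $K_0\le K$, $\min u_0\ge R$ and $\zeta>5$. Constants may now depend on $K$, but not on the initial condition. Set
\begin{align*}
 w=u-z^1,\qquad s=b_1(u,v).
\end{align*}
Then $(\partial_t-\Delta)w=s\ge0$, so $w\ge R$. For large $R$, we have $5\le w/2\le u\le3w/2$ on $[0,5]\times\T^d$.

\emph{Step 3: $|v|\le C$ on $[3,5]\times\T^d$.} Let $y=v-z^2$. In case (i), we have $(\partial_t-\Delta)y\le-y^3/8$ wherever $y\ge2K$, and the same holds for $-y$. By comparison, $|y|\le2K+2t^{-1/2}$.

In case (ii), $(\partial_t-\Delta)y=-u^5(y+z^2)$. If $u^5\ge\beta\ge0$ on $[t',t]\times\T^d$, the Feynman--Kac formula gives
\begin{align*}
 |y_t|\le e^{-\beta(t-t')}P_{t-t'}|y_{t'}|+K.
\end{align*}
Let $E=\int_0^1\|v_t\|_2^2\,dt$. Choosing $t'\in[0,1]$ with $\|v_{t'}\|_2^2\le E$, we find $\|y_2\|_\infty\le C(1+\sqrt E)$. On the other hand, $s\ge v^2$ implies $u^5\ge w/2\ge cE$ on $[2,5]\times\T^d$. Hence $|y|\le C(1+\sqrt E)e^{-cE}+K\le C$ for $t\in[3,5]$.

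\emph{Step 4: doubling.} In Steps 5 and 6, we will choose $g$, $G$ and $\delta$ as functions of a large parameter $S$. They will satisfy the conditions of Lemma \ref{lem:growth} and
\begin{align}\label{eq:params}
 g\le S^{1/2},\qquad G\le S,\qquad\delta\ge S^{-1/10},\qquad\sum_j\ \sup_{2^j\le S<2^{j+1}}T(S)<\infty.
\end{align}
We will show that, if $t_0\in[7/2,9/2]$ and $S=\|w_{t_0}\|_\infty$ is large, then
\begin{align}\label{eq:doubling}
 \|w_t\|_\infty>2S\quad\text{for some }t\text{ with }|t-t_0|\le2T(S).
\end{align}
Start at $t_0=4$ and iterate \eqref{eq:doubling}. If $R$ is large, then by \eqref{eq:params} all the times obtained stay in $[7/2,9/2]$. So $w$ is unbounded on this interval, which contradicts $\zeta>5$ and proves the claim.

Suppose then that \eqref{eq:doubling} fails, so that $w\le2S$ for $|t-t_0|\le2T$. It is enough to verify the hypotheses (a) and (b) of Lemma \ref{lem:growth}. We first show that (b) follows from the next statement.
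\begin{itemize}
 \item[$(*)$] For every $(t,x)\in I\times\T^d$ with $w(t,x)\ge\delta S$, there is $\Lambda\ge S$ such that, whenever $|t'-t|\le\Lambda^{\kappa-1}$, we have $w(t',x)\le2w(t,x)$ and
 \begin{align*}
  |v^\Lambda_{t'}(x)|>\theta_\Lambda\quad\Longrightarrow\quad s(t',x)\ge4g\,w(t,x).
 \end{align*}
\end{itemize}
Let $X=\bigcup_{\Lambda\ge S}X_\Lambda$. Then $|X|\le KS^{-2d}\le\delta G^{-d/2}$. Fix $x\notin X$ and $[t_1,t_2]\subset I$. By $(*)$, every $t\in[t_1,t_2]$ with $w(t,x)\ge\delta S$ lies in a dyadic interval $J$ of length at most $S^{\kappa-1}$ such that
\begin{align*}
 \int_Js(t',x)\,dt'\ge2g\,w(t,x)|J|\ge g\int_Jw(t',x)\,dt'.
\end{align*}
The maximal intervals in this family are disjoint, and all but at most two of them are contained in $[t_1,t_2]$. Summing over those, we get
\begin{align*}
 \int_{t_1}^{t_2}s\,dt\ge g\int_{t_1}^{t_2}w\,\one_{w\ge\delta S}\,dt-4gS^\kappa .
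\end{align*}
This implies (b), because $4gS^\kappa\le\delta S$ by \eqref{eq:params}.

In both remaining steps, we will compare $v$ with $v^\Lambda$. Apply Lemma \ref{lem:heat}(ii), with $\beta=0$, to the difference between $v$ and the solution without drift which agrees with $v$ at time $t'-1/\Lambda$. By Step 3, this difference is bounded by $C$. We obtain
\begin{align}\label{eq:compare}
 |v_{t'}(x)-v^\Lambda_{t'}(x)|\le\Lambda^{-1}\sup|b_2(u,v)|+Ce^{-c\Lambda^{2\kappa}},
\end{align}
where the supremum is taken over $[t'-1/\Lambda,t']\times B(x,\Lambda^{\kappa-1/2})$. For $t'$ as in $(*)$, this cylinder lies within distance $3\Lambda^{\kappa-1/2}$ of $(t,x)$.

\emph{Step 5: conclusion in case (i).} Set
\begin{align*}
 G=9\ell(S),\qquad g=\delta^\varepsilon\ell(S)/30.
\end{align*}
Here $\delta$ is a constant so small that $\delta\le c_*(g/G)^{d/2}$, which is possible because $\varepsilon d/2<1$. Then $T$ is a constant multiple of $1/\ell(S)$, and \eqref{eq:params} follows from \eqref{eq:ell}. Since $u\le3S$, we have $s\le u\ell(u)\le GS$ for $|t-t_0|\le2T$. This gives (a).

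Let $(t,x)$ be as in $(*)$. Put $r=u(t,x)\in[\delta S/2,3S]$, $\lambda=\lambda(r)$ and $\eta=\eta(r)$, and take $\Lambda\in[\lambda,2\lambda)$. By \eqref{eq:ell} and \eqref{eq:dalang}, $S^2\le Cr^2\ell(r)\le C\lambda^{1-\alpha}$. In particular, $\Lambda\ge S$.

We apply Lemma \ref{lem:heat}(i) with $\tau=1/G\le T/2$. For $|t'-t_0|\le3T/2$, the Lipschitz constant of $w$ is at most
\begin{align*}
 CSG^{1/2}\le CS^{1+\alpha/4}\le C\lambda^{1/2-\alpha/4}.
\end{align*}
Within distance $3\Lambda^{\kappa-1/2}$ of $(t,x)$, the function $w$ therefore varies by at most $C\lambda^{\kappa-\alpha/4}=C\lambda^{-3\kappa/2}$. The same is true for $z^1$, by its H\"older bound, and hence for $u$. By \eqref{eq:ell} and \eqref{eq:lambda}, the functions $w$, $u$, $\ell(u)$, $\lambda(u)$ and $\eta(u)$ are constant on this neighbourhood up to factors $1+o(1)$ as $S\to\infty$.

In particular, $|b_2|\le2\lambda\eta+C$ there. Since $\eta\ge\lambda^{-1/2}$, \eqref{eq:compare} gives $|v_{t'}(x)-v^\Lambda_{t'}(x)|\le3\eta$. On the other hand, $\theta_\Lambda\ge7\eta$ by \eqref{eq:eta}. So if $|v^\Lambda_{t'}(x)|>\theta_\Lambda$, then $|v|\ge\eta(u)$ at $(t',x)$. In this case,
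\begin{align*}
 s(t',x)\ge(1+o(1))\tanh^2(1)\,r\ell(r)\ge\tfrac14\,w(t,x)\,(\delta/3)^\varepsilon\ell(S)\ge4g\,w(t,x).
\end{align*}
This proves $(*)$.

\emph{Step 6: conclusion in case (ii).} Now $d=1$, $\kappa=0.05$ and $\gamma=0.49$. Set
\begin{align*}
 G=S^{0.56},\qquad g=S^{0.4},\qquad\delta=S^{-0.1}.
\end{align*}
Then $\delta\le c_*(g/G)^{1/2}$ for large $S$, and \eqref{eq:params} holds. By Step 3, $s\le CS^4$. Lemma \ref{lem:heat}(i) with $\tau=cS^{-3}$ shows that $w$ has Lipschitz constant at most $CS^{5/2}$ for $|t'-t_0|\le3T/2$.

Let $(t,x)$ be as in $(*)$, and put $r=u(t,x)\in[S^{0.9}/2,3S]$. Within distance $3S^{-2}$ of $(t,x)$, both $w$ and $u$ vary by at most $CS^{1/2}$. So they equal $r(1+o(1))$ there.

We first improve the bound on $v$. Let $\lambda=r^5$, extend $z^2$ by zero to negative times, and set
\begin{align*}
 \tilde z_{t'}=\int_0^\infty\lambda e^{-\lambda\rho}\big(z^2_{t'}-P_\rho z^2_{t'-\rho}\big)\,d\rho .
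\end{align*}
Then $|\tilde z|\le C\lambda^{-\gamma/2}$ and $(\partial_t-\Delta)(z^2-\tilde z)=\lambda\tilde z$. Hence $y=v-\tilde z$ solves
\begin{align*}
 (\partial_t-\Delta)y=-u^5y+(\lambda-u^5)\tilde z .
\end{align*}
We apply Lemma \ref{lem:heat}(ii) with $\tau=S^{-4.2}$, $n=S^{0.1}$, $\beta_0=\lambda/2$ and $q_0=C\lambda^{1-\gamma/2}$. Since $\beta_0\tau\ge cS^{0.3}$, we obtain
\begin{align*}
 |v|\le C\lambda^{-\gamma/2}=Cr^{-1.225}\quad\text{within distance }S^{-2}\text{ of }(t,x).
\end{align*}
In particular, $s(t,x)\le Cr^{1.55}\le GS$, which proves (a). Moreover, $|b_2|\le Cr^{3.775}$ on this neighbourhood.

Finally, take $\Lambda\in[r^{5.04},2r^{5.04})$. Then $\Lambda\ge S$ and $3\Lambda^{\kappa-1/2}\le CS^{-2.04}\le S^{-2}$. By \eqref{eq:compare},
\begin{align*}
 |v_{t'}(x)-v^\Lambda_{t'}(x)|\le Cr^{-1.265},\qquad\text{whereas}\qquad\theta_\Lambda\ge c\Lambda^{-1/4}\ge cr^{-1.26}.
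\end{align*}
So if $|v^\Lambda_{t'}(x)|>\theta_\Lambda$, then $|v_{t'}(x)|\ge cr^{-1.26}$. In this case,
\begin{align*}
 s(t',x)\ge cr^{1.48}\ge cS^{0.432}\,w(t,x)\ge4g\,w(t,x).
\end{align*}
This proves $(*)$ and completes the proof.
\end{proof}

\end{document}
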